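\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[english]{babel}

\newtheorem{prop}{Proposition}
\newenvironment{proof}[1][Proof]{\par\noindent\textit{#1.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{Noncommutative Abel--Jacobi variables for the Goryachev system
with no differentially algebraic correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the Goryachev system has algebraic Abel--Jacobi variables of genus two
which, unlike Ryabov's variables, cannot be made commutative by any differentially
algebraic substitution $v_i\mapsto f_i(v_i,H,K)$. The proof starts from a formula for the
bracket of arbitrary Abel--Jacobi variables of genus two, which identifies all commutative
substitutions with the first integrals of one ordinary differential equation.
\end{abstract}

Let $M=(M_1,M_2,M_3)$ and $\alpha=(\alpha_1,\alpha_2,\alpha_3)$ be coordinates on the
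complexification of $e^*(3)$, with the brackets
\[
\{M_i,M_j\}=\varepsilon_{ijk}M_k\,,\qquad
\{M_i,\alpha_j\}=\varepsilon_{ijk}\alpha_k\,,\qquad
\{\alpha_i,\alpha_j\}=0\,.
\]
The Goryachev system is defined on the symplectic leaf $(\alpha,\alpha)=1$, $(\alpha,M)=0$
by two functions in involution,
\begin{equation}\label{HK}
\begin{array}{l}
H=\dfrac12(M_1^2+M_2^2)+M_3^2+\dfrac12(\alpha_1^2-\alpha_2^2)+\dfrac{b}{2\alpha_3^2}\,,\\[3mm]
K=\left(M_1^2+M_2^2+\dfrac{b}{\alpha_3^2}\right)^2+2\alpha_3^2(M_1^2-M_2^2)+\alpha_3^4\,.
\end{array}
\end{equation}
We use the normalization of \cite{r} and assume $b\neq0$. The values of $H,K$ are denoted
by $h,k$, and $\dot F=\{H,F\}$.

The case $b=0$ is due to Chaplygin \cite{ch03}, and the term with $b$ to Goryachev
\cite{gor16}. Canonical separations for this family are studied in \cite{ts02,ts10}.
Using Kharlamov's geometric method \cite{ks}, Ryabov \cite{r} introduced the roots
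$u_1,u_2$ of
\begin{equation}\label{ryab}
zu^2-2bu+2b\xi-Kz=0\,,\qquad z=\alpha_3^2\,,\qquad \xi=M_1^2+M_2^2+b/z\,,
\end{equation}
and proved that $(u_1-u_2)^2\,\dot u_i^2=W(u_i)$, where
\begin{equation}\label{W}
W(u)=-b^{-1}(u^2-k-2b)(u^2-k+2b)(u^2-2bu+4bh-k)\,.
\end{equation}

Tsiganov \cite{tsc} showed that $\{u_1,u_2\}\neq0$, whereas $u_1-2H$ and $u_2-2H$ commute.
He concluded that a method which produces Abel--Jacobi equations needs a further step to
produce canonical variables. A shift by the energy plays the same role for the Kowalevski
top, see the reply \cite{r2}.

By a theorem of Hurtubise \cite{hur96,hur07}, such a step is always possible locally for
integrable systems of genus two Jacobians: the null foliation of a closed two-form on the
family of curves defines a symplectic surface, and coordinates on this surface separate the
variables. The surface is algebraic for the standard $r$-matrix systems \cite{hur07}, and
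for compact Lagrangian fibrations by Jacobians of integral genus two curves over
$\mathbb P^2$ (Markushevich, see \cite{saw}). Sufficient conditions for separation in the
spirit of Kowalevski are given by Magri \cite{mag}. These results do not say whether the
further step can always be carried out in closed form. We show that it cannot, already for
the system (\ref{HK}).

Consider any system with two degrees of freedom whose Poisson brackets and commuting
integrals $H_1,H_2$ are algebraic. For (\ref{HK}) we put $H_1=H$, $H_2=K/4$. We call two
algebraic functions $u_1,u_2$ \emph{Abel--Jacobi variables} if $u_1,u_2,H_1,H_2$ are
independent and
\begin{equation}\label{AJ}
\{H_1,u_i\}=\frac{y_i}{u_i-u_j}\,,\qquad \{H_2,u_i\}=u_j\{H_1,u_i\}\,,\qquad
y_i^2=W(u_i)\,,
\end{equation}
for $(i,j)=(1,2),(2,1)$. Here $W$ is a polynomial of degree five or six without multiple
roots, whose coefficients are algebraic functions of the values $h_1,h_2$ of the integrals.
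In terms of the times $t_1,t_2$ of the two flows on a level set, (\ref{AJ}) reads
\begin{equation}\label{AJ2}
\frac{u_1du_1}{y_1}+\frac{u_2du_2}{y_2}=dt_1\,,\qquad
\frac{du_1}{y_1}+\frac{du_2}{y_2}=-dt_2\,.
\end{equation}

A \emph{correction} is a pair of holomorphic germs $f_1(u,h_1,h_2)$, $f_2(u,h_1,h_2)$ with
$\partial_uf_i\not\equiv0$ such that
\[
\{f_1(u_1,H_1,H_2),f_2(u_2,H_1,H_2)\}=0
\]
for all choices of the signs of $y_1,y_2$. All the choices are required because these signs
change independently when $u_1,u_2$ pass through roots of $W$. The shift of \cite{tsc} is
the correction $f_1=f_2=u-2h$.

A germ is \emph{differentially algebraic} if it and all its partial derivatives generate a
field of finite transcendence degree over $\mathbb C$. This class contains the algebraic,
elementary and Liouvillian functions, Abelian integrals depending algebraically on
parameters, and the Painlev\'e transcendents. It is closed under composition and under
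taking implicit functions. Our main result is the following.

\begin{prop}\label{main}
For every $b\neq0$ the Goryachev system has Abel--Jacobi variables $v_1,v_2$ with the
following properties.
\begin{enumerate}
\item $\{v_1,v_2\}\neq0$.
\item Corrections exist locally, and they give canonical variables of separation.
\item If $(f_1,f_2)$ is any correction, then neither $f_1$ nor $f_2$ is differentially
algebraic.
\end{enumerate}
\end{prop}

The variables $v_1,v_2$ are a Richelot transform of Ryabov's variables, defined by the
factorization (\ref{split}) below. We first describe all corrections for an arbitrary
system, then construct $v_1,v_2$, and finally obtain the third property from a holonomy
calculation.

A prime will denote the derivative of a polynomial or of $f_i$ with respect to $u$, and
\[
\delta=\frac{\partial}{\partial h_1}+u\frac{\partial}{\partial h_2}\,.
\]

\begin{prop}\label{bracket}
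For any Abel--Jacobi variables there is a unique polynomial $g(u)$ of degree at most three,
with coefficients depending on $h_1,h_2$, such that
\begin{equation}\label{mult}
\delta W+gW'=2g'W\,.
\end{equation}
It is determined by its values $g(e)=\partial e/\partial h_1+e\,\partial e/\partial h_2$
at the roots $e$ of $W$. For some function $\nu(h_1,h_2)$,
\begin{equation}\label{br}
\{u_1,u_2\}=-\frac{g(u_1)y_2+g(u_2)y_1+\nu\,y_1y_2}{u_1-u_2}\,.
\end{equation}
\end{prop}

Equation (\ref{mult}) is the integrability equation for genus two Seiberg--Witten curves of
Argyres, Crescimanno, Shapere and Wittig \cite{acsw}, who also showed that $g$ is cubic.
What we need in addition is its relation (\ref{br}) to the bracket.
\medskip

\begin{proof}
Put $\mu=-(u_1-u_2)\{u_1,u_2\}/(y_1y_2)$. In the coordinates $u_1,u_2,h_1,h_2$ the
symplectic form is
\begin{equation}\label{omega}
\omega=\sum_{i=1}^2\frac{du_i}{y_i}\wedge(dh_2-u_i\,dh_1)-\mu\,dh_1\wedge dh_2\,.
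\end{equation}
Indeed, by (\ref{AJ}) its contraction with the vector field $\{F,\cdot\}$ is $-dF$ for each
of the four coordinates $F$. The condition $d\omega=0$ gives
\[
\frac{\partial\mu}{\partial u_i}=\frac{(\delta W)(u_i)}{2y_i^3}\,,\qquad i=1,2\,.
\]
Since $\mu$ is algebraic, the differential $\delta W\,du/(2y^3)$ on the curve $y^2=W(u)$
has an algebraic primitive. Averaging over its conjugates and taking the part odd in $y$,
we get a primitive $g/y$ with $g$ rational in $u$. The differential has at most double poles
at the roots of $W$ and is regular elsewhere, including infinity. Hence $g$ is a polynomial
of degree at most three. The equality $(g/y)'=\delta W/(2y^3)$ is (\ref{mult}), and
$\mu=g(u_1)/y_1+g(u_2)/y_2+\nu(h_1,h_2)$ is (\ref{br}). Setting $u=e$ in (\ref{mult}) gives
the values of $g$ at five or six points, which implies uniqueness.
\end{proof}

Introduce the vector field and the two-form
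\begin{equation}\label{D}
D=\delta+g\,\frac{\partial}{\partial u}\,,\qquad
\Omega=\frac1y\,(du-g\,dh_1)\wedge(dh_2-u\,dh_1)\,.
\end{equation}
The form $\Omega$ is closed by (\ref{mult}), and $D$ spans its kernel. This is the null
foliation of \cite{hur96} in explicit form. Its leaves are the solutions of the equation
\begin{equation}\label{ode}
\frac{d^2h_2}{dh_1^2}=g\left(\frac{dh_2}{dh_1},h_1,h_2\right).
\end{equation}

\begin{prop}\label{corr}
Corrections exist if and only if $\nu=0$. In this case a pair $(f_1,f_2)$ with
$f_i'\not\equiv0$ is a correction if and only if $Df_1=Df_2=0$, and every correction extends
locally to canonical variables of separation.
\end{prop}

\begin{proof}
By (\ref{AJ}), (\ref{br}) and the chain rule,
\begin{equation}\label{ff}
\{f_1,f_2\}=-\frac{y_2f_2'\,Df_1+y_1f_1'\,Df_2+\nu\,y_1y_2f_1'f_2'}{u_1-u_2}\,,
\end{equation}
where $f_i$ and $Df_i$ are evaluated at $u_i$. This vanishes for all signs of $y_1,y_2$
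exactly when each of the three terms vanishes. Local first integrals of $D$ with
$f'\neq0$ exist, because they can be prescribed arbitrarily on a surface
$h_1=\mathrm{const}$.

If $\nu=0$, then (\ref{omega}) is the sum of the two copies of $\Omega$ taken at
$(u_1,y_1)$ and $(u_2,y_2)$. The form $\Omega$ descends to the two-dimensional local space
of leaves of $D$. Thus its $i$-th copy equals $dp_i\wedge dq_i$, where $q_i=f_i$ and $p_i$
is another first integral. So $\omega=dp_1\wedge dq_1+dp_2\wedge dq_2$. Eliminating $u_i$
from $q_i$ and $p_i$ gives separation relations $p_i=p_i(q_i,h_1,h_2)$.
\end{proof}

One may instead take a single germ $f$ on the family of curves, possibly involving $y$, and
apply it to two nearby points $(u_1,y_1)$, $(u_2,y_2)$. For $\nu=0$ this leads to the same
equation. Indeed, by (\ref{ff}) the values of $Df/(yf')$ at any two such points add up to
zero, so $Df=0$.

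For Ryabov's variables we obtain the exact bracket and the full list of corrections.

\begin{prop}\label{ryabov}
The roots of (\ref{ryab}) are Abel--Jacobi variables with the polynomial (\ref{W}), and
\[
\{u_1,u_2\}=2\{H,u_2-u_1\}=-\frac{2(y_1+y_2)}{u_1-u_2}\,.
\]
Their corrections are exactly the pairs of nonconstant functions of $u-2h$ and $u^2-k$.
\end{prop}

\begin{proof}
The first equation of (\ref{AJ}) is Ryabov's theorem quoted above. Put $N=M_1^2-M_2^2$, so
that $K=\xi^2+2zN+z^2$. The Lie--Poisson brackets give
\[
\dot z=2\alpha_3(\alpha_1M_2-\alpha_2M_1)\,,\qquad
\dot\xi=2\alpha_3(\alpha_1M_2+\alpha_2M_1)\,,
\]
\[
\{\xi,z\}=2\dot z\,,\qquad \{N,z\}=-2\dot\xi\,,\qquad
\{N,\xi\}=8M_1M_2M_3+2b\dot\xi/z^2\,.
\]
The condition $(\alpha,M)=0$ implies $4zM_1M_2M_3=-(\xi-b/z)\dot\xi-N\dot z$. Therefore
\[
\{K,z\}=4(\xi\dot z-z\dot\xi)\,,\qquad
\{K,\xi\}=-4(K-\xi^2)\dot z/z-4(\xi-2b/z)\dot\xi\,.
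\]
For $U=u_1+u_2=2b/z$ and $V=u_1u_2=\xi U-K$ we obtain
\[
\{K,U\}=4\dot V\,,\qquad \{K,V\}=4(U\dot V-V\dot U)\,,\qquad
\{U,V\}=4\dot V-2U\dot U\,.
\]
The first two relations say that $\{K,u_i\}=4u_j\dot u_i$, which completes (\ref{AJ}). The
third says that $\{u_1,u_2\}=2(\dot u_2-\dot u_1)$. Hence $g=2$, $\nu=0$ and
$D=\partial_h+4u\partial_k+2\partial_u$. This field has the independent first integrals
$u-2h$ and $u^2-k$.
\end{proof}

The first of these integrals is the shift of \cite{tsc}. The second gives the Chaplygin
variables, which are $(K-u_i^2)/(2b)$.

We now pass to an isogenous curve. Richelot's construction is classical \cite{bm88}, and
Lepr\'evost and Markushevich \cite{lm} used it to transport the flow of the Kowalevski top.
We include a proof because the normalization of the differentials and the value of $\nu$
both matter here.

Let $W=G_1G_2G_3$ with quadratic factors whose coefficients are algebraic in $h_1,h_2$. Put
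\[
\Delta=\det\bigl(\tfrac12G_j'',\,G_j',\,G_j\bigr)_{j=1,2,3}\,,\qquad
L_1=G_2'G_3-G_2G_3'\,,
\]
and define $L_2,L_3$ by cyclic permutation. The determinant $\Delta$ does not depend on
$u$, and we assume $\Delta\neq0$. Expanding $\det\bigl(G_j(u),G_j'(v),G_j(v)\bigr)$ in two
ways gives
\begin{equation}\label{rich}
G_1(u)L_1(v)+G_2(u)L_2(v)+G_3(u)L_3(v)=\Delta\,(u-v)^2\,.
\end{equation}
We record two facts about roots on the projective line.
\begin{itemize}
\item[(a)] If $G_2,G_3$ have no common root, then $L_1$ has two distinct roots, namely the
critical points of the degree two map $G_2/G_3$.
\item[(b)] If $L_1,L_2$ have a common root, then $G_3$ has a double root, by (\ref{rich}).
\end{itemize}
The same holds after permuting the indices. Consequently
\[
\hat W=-L_1L_2L_3/\Delta
\]
has degree five or six and no multiple roots. By (\ref{rich}), the equations
\begin{equation}\label{Z}
\Phi(u,v):=G_1(u)L_1(v)+G_2(u)L_2(v)=0\,,\qquad y\hat y=G_1(u)L_1(v)(u-v)
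\end{equation}
assign to a point $(u,y)$ of $y^2=W(u)$ two points $(v,\hat y)$ of $\hat y^2=\hat W(v)$.
So $(u_1,y_1)$ and $(u_2,y_2)$ give four points. Define $(v_1,\hat y_1)+(v_2,\hat y_2)$ as
the effective divisor equivalent to their sum minus a canonical divisor. Explicitly, if the
cubic $\hat y=\theta(v)$ passes through the four points, then $v_1,v_2$ are the two
remaining roots of $\theta^2-\hat W$.

\begin{prop}\label{richelot}
The functions $v_1,v_2$ are Abel--Jacobi variables with the polynomial $\hat W$. If $\nu=0$
for $u_1,u_2$, then $\nu=0$ for $v_1,v_2$ as well.
\end{prop}

\begin{proof}
Fix $h_1,h_2$. On $\Phi=0$ we have $\Phi_u=L_1(v)L_3(u)/G_2(u)$, so
\[
\frac{dv}{\hat y}=\frac{L_3(u)\,y\,du}{G_1(u)G_2(u)}\cdot\frac{1}{(v-u)\,\Phi_v}\,.
\]
Let $s(v)$ be a polynomial of degree at most one. By the residue theorem, the sum of
$s(v)/((v-u)\Phi_v)$ over the two roots of $\Phi$ is
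$-s(u)/\Phi(u,u)=s(u)/(G_3(u)L_3(u))$. Hence the sum of $s(v)dv/\hat y$ over the two points
equals $s(u)du/y$.

It follows that the map sending $(u_1,y_1),(u_2,y_2)$ to the above divisor class has rank
two. So a generic class is represented by a unique pair of finite points with
$v_1\neq v_2$, and by Abel's theorem
\[
\sum_{i=1}^2\frac{s(v_i)\,dv_i}{\hat y_i}=\sum_{i=1}^2\frac{s(u_i)\,du_i}{y_i}\,.
\]
Thus $v_1,v_2$ satisfy (\ref{AJ2}).

If $\nu=0$, the involution $(y_1,y_2)\mapsto(-y_1,-y_2)$ changes the sign of the Poisson
bracket, by (\ref{AJ}) and (\ref{br}). By (\ref{Z}) it fixes $v_1,v_2$ and changes the signs
of $\hat y_1,\hat y_2$. So the formula (\ref{br}) for $\{v_1,v_2\}$ has no term with
$\hat y_1\hat y_2$.
\end{proof}

The outcome depends on the factorization. For the three factors displayed in (\ref{W}) one
finds $\hat W=-4v\bigl((v^2-4hv+k)^2-4(v-b)^2\bigr)$. Here $\delta\hat W=0$, so the cubic
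vanishes and the new variables commute without any correction. To prove
Proposition~\ref{main} we mix the roots of these three factors. Define $m,l,n$ by
\[
m^2=k-2b\,,\qquad l^2=k+2b\,,\qquad n^2-2bn+4bh-k=0\,,
\]
and take
\begin{equation}\label{split}
\begin{array}{c}
G_1=(u-m)(u-n)\,,\qquad G_2=(u+m)(u-l)\,,\\[1mm]
G_3=-b^{-1}(u+l)(u+n-2b)\,.
\end{array}
\end{equation}
At $m=n=0$ we have $\Delta=-2l^2=-8b$, so $\Delta\not\equiv0$. From now on $v_1,v_2$ are the
variables given by (\ref{split}), and $\hat g,\hat D,\hat\Omega$ are the objects
(\ref{mult}), (\ref{D}) attached to $\hat W$.

We need a criterion which excludes differentially algebraic first integrals. The idea of
reading such obstructions from higher variational equations along one solution comes from
differential Galois theory, see Casale \cite{cas} and Casale and Weil \cite{cw}. We give a
direct proof of the statement that we use.

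Let $X$ be a smooth irreducible affine threefold with regular functions $m,x,v$ which are
local coordinates at every point. Let $Y$ be a regular vector field on $X$ with $Ym=1$.
Given a loop $\gamma$ based at a point $o$ and lying on a trajectory of $Y$, we can integrate
$Y$ along the closed path $m(\gamma)$ in complex time. This gives a germ
$(X,o)\to(X,o)$ which preserves $m$ and $Y$. These \emph{holonomy maps} form a group.

\begin{prop}\label{crit}
Suppose that $Y$ preserves $R\,(dm\wedge dx\wedge dv)^2$ for some rational function
$R\neq0$. Suppose also that two holonomy maps $\varphi_1,\varphi_2$ preserve a germ at $o$
of a smooth curve $\sigma\subset\{m=m(o)\}$, and act on it in a local parameter $\zeta$ by
\begin{equation}\label{hol}
\varphi_1(\zeta)=\zeta+c_1\zeta^2+\dots,\qquad
\varphi_2(\zeta)=\zeta+c_2\zeta^3+\dots,\qquad c_1c_2\neq0\,.
\end{equation}
Then every differentially algebraic germ $f$, at any point of $X$, with $Yf=0$ is constant.
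\end{prop}

\begin{proof}
\emph{Step 1. Formal symmetries.}
For $j\geq2$ put $\varphi_{j+1}=\varphi_1\varphi_j\varphi_1^{-1}\varphi_j^{-1}$. On $\sigma$
we have $\varphi_j(\zeta)=\zeta+c_j\zeta^{j+1}+\dots$ with
$c_{j+1}=\pm(j-1)c_1c_j\neq0$. The linear parts of all these maps preserve the flag
$T_o\sigma\subset\ker dm\subset T_oX$. Hence the commutators $\varphi_j$, $j\geq3$, have
unipotent linear parts, and $\varphi_j=\exp V_j$ for a formal vector field $V_j$ at $o$.

Let $S$ be the ring of formal power series at $o$. For $a\in S$, each Taylor coefficient of
$a\circ\varphi_j^t$ is a polynomial in $t\in\mathbb Z$, and the part linear in $t$ is
$V_ja$. So the invariance properties of $\varphi_j$ pass to $V_j$:
\begin{equation}\label{Vj}
V_jm=0\,,\qquad [Y,V_j]=0\,,\qquad 2\,\mathrm{div}\,V_j+V_j(R)/R=0\,.
\end{equation}
Moreover $V_j$ is tangent to $\sigma$, where it equals
$(c_j\zeta^{j+1}+\dots)\partial_\zeta$.

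\emph{Step 2. The $V_j$ preserve the differential equations of $f$.}
Suppose that $f$ is a nonconstant differentially algebraic first integral. For a polynomial
$\Pi\in\mathcal O(X)[\phi_{rs}:r,s\geq0]$, write $\Pi[f]$ for the result of substituting
$\phi_{rs}=\partial_x^r\partial_v^sf$. Let $I$ be the ideal of all $\Pi$ with $\Pi[f]=0$.

The $\phi_{rs}$ are fibre coordinates on the bundle of jets of functions along the slices
$m=\mathrm{const}$. A map which sends slices to slices lifts to this bundle, linearly on
the fibres. We denote lifts of maps and vector fields by a tilde. Since the flow of $Y$
preserves $f$, we have $\tilde YI\subset I$.

Fix bounds on the order $r+s$ and on the degree in the $\phi_{rs}$, and let $I_0\subset I$
consist of the polynomials within these bounds. It is a finitely generated
$\mathcal O(X)$-module stable under $\tilde Y$. Its generators therefore satisfy a linear
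system $\tilde Y\Pi_a=\sum_{a'}C_{aa'}\Pi_{a'}$ with $C_{aa'}\in\mathcal O(X)$. Integrating
this system along loops, we see that the lift of every holonomy map preserves the module
$SI_0$.

In particular $\Pi\circ\tilde\varphi_j^{\,t}\in SI_0$ for $\Pi\in I_0$ and all
$t\in\mathbb Z$. Taking the part linear in $t$ shows that $\tilde V_j\Pi$ lies in $SI_0$
modulo every power of the maximal ideal of $S$. A submodule of a free $S$-module of finite
rank is closed, by Krull's theorem. Hence $\tilde V_j\Pi\in SI_0$.

\emph{Step 3. The functions $V_jf$ span a space of finite dimension.}
We use three standard facts on differential fields of characteristic zero \cite{kol}:
\begin{itemize}
\item two extensions of a differential field embed over it in a common extension;
\item the constants of an extension are linearly disjoint from the base field over the
constants of the base field;
\item column solutions of a first order linear system, with one matrix equation for each
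derivation, which are linearly independent over the constants are linearly independent
over the field.
\end{itemize}
Choose a differential extension $E$ of $\mathbb C(X)$ which contains both the fraction
field of $S$ and a copy of $\mathbb C(X)\langle f\rangle$. Let $\mathcal C$ be its field of
constants. For $\Pi\in I$ the prolongation formula gives, in $E$,
\[
(\tilde V_j\Pi)[f]=V_j\bigl(\Pi[f]\bigr)-\sum_{r,s}\frac{\partial\Pi}{\partial\phi_{rs}}[f]\;
\partial_x^r\partial_v^s(V_jf)\,.
\]
The left side vanishes by Step 2, and $\Pi[f]=0$. Thus $w=V_jf$ solves the linearization of
every equation in $I$.

As $f$ is differentially algebraic, $I$ contains a nonzero polynomial in the $\phi_{r0}$
alone. Take one of least order, and then of least degree. Its derivative with respect to
the highest variable does not vanish at $f$. So $w$ satisfies a nontrivial linear ordinary
differential equation in $x$, of some order $r_0$, which does not depend on $j$. In the
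same way it satisfies one in $v$, of some order $s_0$. Finally $Yw=0$ by (\ref{Vj}).

These three equations express all derivatives of $w$ linearly through
$\partial_x^r\partial_v^sw$ with $r<r_0$, $s<s_0$. Hence the elements $V_jf$, $j\geq3$,
span a space of dimension at most $r_0s_0$ over $\mathcal C$.

\emph{Step 4. The contradiction.}
By Step 3 there are disjoint nonempty finite sets of indices $J,J^*$ and nonzero
$\lambda_j\in\mathcal C$ such that both
\[
V=\sum_{i\in J}\lambda_iV_i\qquad\mbox{and}\qquad V^*=\sum_{j\in J^*}\lambda_jV_j
\]
annihilate $f$. These fields are combinations of $\partial_x$ and $\partial_v$. Also
$(\partial_xf,\partial_vf)\neq(0,0)$, since otherwise $Yf=0$ would make $f$ constant. So
either $V=0$, or $V^*=\psi V$ with $\psi\in E$. In the second case the last relation of
(\ref{Vj}), which holds for both $V$ and $V^*$, gives $V\psi=0$. In both cases
\[
0=[V,V^*]=\sum_{i\in J,\ j\in J^*}\lambda_i\lambda_j\,[V_i,V_j]\,.
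\]
Let $i_0=\min J$ and $j_0=\min J^*$. By linear disjointness we may apply to the
coefficients a $\mathbb C$-linear functional on $\mathcal C$ which does not vanish at
$\lambda_{i_0}\lambda_{j_0}$. We get a linear relation over $\mathbb C$ in which
$[V_{i_0},V_{j_0}]$ occurs. On $\sigma$ this bracket has the nonzero leading term
$(j_0-i_0)c_{i_0}c_{j_0}\zeta^{i_0+j_0+1}\partial_\zeta$, while all the other brackets in the
relation vanish to higher order. This is impossible.
\end{proof}

It remains to find such holonomy maps for $\hat D$. They come from the curve on which the
two roots of $G_1$ collide.
\medskip

\begin{proof}[Proof of Proposition \ref{main}]
By Propositions \ref{ryabov} and \ref{richelot}, $v_1,v_2$ are Abel--Jacobi variables with
$\nu=0$. Proposition~\ref{corr} gives the second property. It also reduces the third to the
claim that $\hat D$ has no nonconstant differentially algebraic first integral. The first
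property follows from the third, applied to $f_1=f_2=v$. We prove the claim by checking the
hypotheses of Proposition~\ref{crit}.

\emph{Step 1. The vector field.}
Put $n=m+2x$. Then
\[
k=m^2+2b\,,\qquad 4bh=k+2bn-n^2\,,\qquad l^2=m^2+4b\,.
\]
The coefficients of $\hat W$ and $\hat g$ are rational functions on the irreducible surface
with coordinates $(m,l,x)$. An algebraic change of coordinates preserves differential
algebraicity. For $\delta=\partial_h+4v\partial_k$ we have $\delta m=2v/m$ and
$\delta n=2(v-b)/(n-b)$. Hence $Y=\frac{m}{2v}\hat D$ satisfies
\begin{equation}\label{Y}
Ym=1\,,\qquad (m-b+2x)\,Yx=-x+\frac b2\cdot\frac{v-m}{v}\,,\qquad
Yv=\frac{m\,\hat g(v)}{2v}\,.
\end{equation}
The field $Y$ lies in the kernel of the closed form $\hat\Omega$ and preserves $dm$. So it
preserves the square of $dm\wedge\hat\Omega$, which is rational and nonzero.

We check that $\hat g$ has no pole along $x=0$. We saw that $\Delta$ does not vanish
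identically there, so $\hat W$ and $\delta\hat W$ have no pole along $x=0$. If $\hat g$ had
one, its leading coefficient $g_*$ would satisfy $g_*\hat W'=2g_*'\hat W$ on $x=0$, by
(\ref{mult}). Then $\hat W|_{x=0}$ would be proportional to $g_*^2$. But at a generic point
of $x=0$ the four roots $-m,\,l,\,-l,\,2b-m$ of $G_2G_3$ are distinct. By (a) and (b), the
roots of $L_1$ are then simple roots of $\hat W$, and at least one of them is finite. This
is a contradiction.

We can therefore choose an affine open subset $X$ of the threefold $(m,l,x,v)$ on which $Y$
is regular and $lm(m-b)\neq0$, and which meets the curve
\[
\mathcal L:\qquad x=0\,,\quad v=m\,.
\]

\emph{Step 2. An invariant surface.}
At $x=0$ we have $G_1=(u-m)^2$ and $G_2(m)\neq0$, so $m$ is a simple root of $L_3$. It
extends to a root $e(m,l,x)$ which is single-valued near $\mathcal L$. By
Proposition~\ref{bracket} the surface $v=e$ is invariant under $Y$. By (\ref{Y}) the curve
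$\mathcal L$ is a trajectory on this surface. Fix $o\in\mathcal L$ and let $\sigma$ be the
section of the surface by $m=m(o)$. All holonomy maps along $\mathcal L$ preserve $\sigma$.

Write $e=m+x+\epsilon$. The equation $L_3(e)=0$ becomes
\[
2\epsilon=(\epsilon^2-x^2)\left(\frac1{e+m}+\frac1{e-l}\right).
\]
With $T=1/(l-m)=(l+m)/(4b)$, it gives
\[
e-m=x+\left(\frac T2-\frac1{4m}\right)x^2+\left(\frac{T^2}2+\frac1{8m^2}\right)x^3+O(x^4)\,.
\]
By (\ref{Y}), the trajectories on the surface $v=e$ satisfy
\begin{align*}
(m-b+2x)\frac{dx}{dm}={}&\left(\frac b{2m}-1\right)x
+\frac b2\left(\frac T{2m}-\frac5{4m^2}\right)x^2\\
&+\frac b2\left(\frac{T^2}{2m}-\frac T{m^2}+\frac{13}{8m^3}\right)x^3+O(x^4)\,.
\end{align*}
Write this as $dx/dm=a_1x+a_2x^2+a_3x^3+\dots$, and split $a_j=a_j^++l\,a_j^-$ with
$a_j^\pm$ rational in $m$. Put $P=m(m-b)$. The parts of $T$ and $T^2$ odd in $l$ are
$l/(4b)$ and $lm/(8b^2)$. Comparing coefficients, we find
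\[
a_1=-\frac{2m-b}{2P}\,,\qquad a_2^-=\frac1{16P}\,,\qquad
a_3^-=\frac{m}{32bP}-\frac{2m-b}{8P^2}\,.
\]
The substitution $\zeta=x\sqrt P$ removes the linear term:
\[
\frac{d\zeta}{dm}=A_2\zeta^2+A_3\zeta^3+\dots,\qquad A_2=a_2P^{-1/2}\,,\qquad
A_3=a_3P^{-1}\,.
\]
Along a loop in $\mathcal L$ on which $\sqrt P$ returns to its initial value, the holonomy
therefore acts on $\sigma$ by
\begin{equation}\label{per}
\zeta\mapsto\zeta+I_2\zeta^2+(I_2^2+I_3)\zeta^3+\dots,\qquad I_j=\oint A_j\,dm\,.
\end{equation}

\emph{Step 3. A loop with $I_2\neq0$.}
The curve with function field $\mathbb C(m,l,\sqrt P)$ is a Galois cover of the $m$-line
with group $(\mathbb Z/2)^2$. If all periods of $A_2\,dm$ vanished, this differential would
have a rational primitive on the curve. Taking the component odd in both $l$ and $\sqrt P$,
we would get a rational function $\rho(m)$ with
\[
\frac{d}{dm}\left(\frac{\rho\,l}{\sqrt P}\right)=\frac{l}{16P^{3/2}}\,.
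\]
If $b=-4$, the right side is $\sqrt{m-4}\,/\bigl(16m^{3/2}(m+4)\bigr)$. It has a nonzero
residue at $m=-4$, which is impossible.

If $b\neq-4$, the four roots of $l^2P$ are distinct. Near each of them the primitive is a
series in odd powers of $(m-m_0)^{1/2}$. Its leading exponent is $-1/2$ at a root of $P$ and
$3/2$ at a root of $l^2$. Thus $\rho$ is regular at the former and vanishes at the latter.
It is regular at all other finite points. It is also bounded at infinity, since the right
side is $O(m^{-2})$. So $\rho=0$, which is again impossible. Hence some loop has
$I_2\neq0$, and it gives $\varphi_1$ in (\ref{hol}).

\emph{Step 4. A loop with $I_2=0$ and $I_3\neq0$.}
The part of $A_3$ odd in $l$ is
\[
\frac{l\,a_3^-}{P}=\frac{d}{dm}\left(\frac{l}{16P^2}\right)
+\frac{m^2+2b}{32\,b\,l\,m\,(m-b)^2}\,.
\]
Its residue at $m=0$ is $1/(16b^2l)$, where $l=\pm2\sqrt b$. The residues of $A_3\,dm$ at
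these two points therefore differ, and at least one of them is nonzero. Take a loop which
goes from $o$ to a neighbourhood of that point, runs twice around it, and returns along the
same path. Then $I_3$ is $4\pi i$ times the residue, so $I_3\neq0$. Also $I_2=0$, because
$A_2$ is a series in odd powers of $m^{1/2}$. By (\ref{per}) this loop gives $\varphi_2$ in
(\ref{hol}).

Proposition~\ref{crit} now applies and proves the claim.
\end{proof}

To conclude, the further step called for in \cite{tsc} is the integration of the equation
(\ref{ode}), whose right side is computed from the roots of $W$. For Ryabov's curve this
equation is $d^2k/dh^2=8$, which explains both the shift by $2H$ and the Chaplygin
variables. For the isogenous curve given by (\ref{split}) it has no nonconstant
differentially algebraic first integral, although the same motions are still described by
Abel--Jacobi equations. So the existence of a correction in closed form depends on the
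chosen curve, and not only on the mechanical system. The result covers arbitrary functions
$f_i(v_i,H,K)$ and, by the remark after Proposition~\ref{corr}, a single function of
$(v,\hat y,H,K)$ applied to both points. We make no claim about two different functions
which are required to commute for only one choice of the signs of $\hat y_1,\hat y_2$.

\end{document}
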